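\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\scrs}{{\mathcal S}}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\binomvert}[2]{\genfrac{\vert}{\vert}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Generating Functions for the Graham--Knuth--Patashnik Recurrence:
       Closed Forms and Fundamental Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
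\maketitle

\begin{abstract}
Barbero, Salas and Villase\~nor expressed the exponential generating function
of the six-parameter Graham--Knuth--Patashnik recurrence through the inverse
of an integral. We determine, for all complex parameters, when this inversion
can be avoided and when it can be traded for others. The generating function
is either elementary, or cannot be reached by solving any finite sequence of
linear differential equations. We list the parameters for which it is
elementary, D-finite, or algebraic. The non-elementary cases fall into explicit
classes, and one of them can be expressed in terms of others if and only if one
of those lies in its class. This identifies all the sets of fundamental
solutions at the level of generating functions; none of them is countable.
\end{abstract}

\section{Introduction} \label{sec.intro}

Problem~6.94 of Graham, Knuth and Patashnik (GKP) \cite{GKP} has two parts,
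which we paraphrase as follows.

\begin{question} \label{question}
Describe the solutions of
\begin{equation}
\binomvert{n}{k} = (\alpha n+\beta k+\gamma)\binomvert{n-1}{k}
 +(\alpha' n+\beta' k+\gamma')\binomvert{n-1}{k-1}+\delta_{n0}\delta_{k0}
\label{rec}
\end{equation}
that vanish for $n<0$ or $k<0$. Which values of
$\mu=(\alpha,\beta,\gamma;\alpha',\beta',\gamma')$ give ``fundamental
solutions'', from which all the others can be built?
\end{question}

Subfamilies of \eqref{rec} were solved by Th\'eor\^et \cite{Theoret}, Neuwirth
\cite{Neuwirth} and Spivey \cite{Spivey}. Wilf \cite{Wilf} applied the method
of characteristics to the exponential generating function (EGF)
\[
F(x,y)=\sum_{n,k\ge0}\binomvert{n}{k}\,x^k\,\frac{y^n}{n!}
      =\sum_{n\ge0}P_n(x)\,\frac{y^n}{n!}\,.
\]
Barbero, Salas and Villase\~nor \cite{BSV} computed $F$ in general. They
separate Type~I ($\beta\beta'\ne0$), Type~II ($\beta\ne0=\beta'$), Type~III
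($\beta=0\ne\beta'$) and Type~IV ($\beta=\beta'=0$). Put
\[
A=\alpha+\alpha'x,\qquad B=x(\beta+\beta'x),\qquad
C=\alpha+\gamma+(\alpha'+\beta'+\gamma')x .
\]
For Types~I--III, choose a nonconstant $\Phi=\Phi_\mu$ and a nonzero $g$ with
\[
\Phi''=-R\,\Phi',\qquad R=R_\mu=\frac{A+B'}{B},\qquad g'=\frac{C}{B}\,g .
\]
Theorems~2.1--2.3 of \cite{BSV} can then be written together as
\begin{equation}
F(x,y)=\frac{g(Z)}{g(x)},\qquad \Phi(Z)=\Phi(x)+y\,B(x)\,\Phi'(x),\qquad
Z|_{y=0}=x .
\label{sol}
\end{equation}

This solution is implicit. In \cite[Appendix~A]{BSV} the inversion of $\Phi$
is done in several cases, by elementary functions or by the tree function and
its generalizations. Maier \cite{Maier} found closed forms in three groups of
Type~I cases, and the symmetries of \eqref{rec} are studied in \cite{SS,Maier}.
Similar integrals govern balanced urns \cite{FDP}, for which elliptic
\cite{FGP} and algebraic \cite{Morcrette} models have been singled out. We know
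of no earlier determination of all the closed forms of $F$, or of the
fundamental solutions. Here we obtain both, for every $\mu\in\C^6$.

Call $\mu$ \emph{degenerate} if $P_2$ is a constant multiple of $P_1^2$.
Degenerate parameters and those of Type~IV have elementary EGF's
(Section~\ref{sec.egf}). Throughout, $\scrs$ is a set of nondegenerate
parameter vectors of Types~I--III.

\begin{definition} \label{def.expr}
A function of $y$ is \emph{$\scrs$-expressible} if one of its branches lies,
on some open disc, in the last field of a finite tower
$\C(y)=K_0\subset K_1\subset\cdots$ of differential fields of meromorphic
functions. Each $K_{j+1}$ must be generated over $K_j$ by a function $t$ and
its derivatives, where either
\begin{itemize}
\item[\rm(L)] $t$ solves a linear differential equation with coefficients in
$K_j$, or
\item[\rm(S)] $\Phi_\lambda(t)\in K_j$ for some $\lambda\in\scrs$ and some
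branch of $\Phi_\lambda$.
\end{itemize}
The set $\scrs$ is \emph{fundamental} if $F_\mu(x_0,y)$ is $\scrs$-expressible
for all $\mu$ and $x_0$.
\end{definition}

\noindent\textbf{Remarks:}
1. Steps (L) include integrals, exponentials, algebraic extensions, and
substitution into any D-finite function, for instance a hypergeometric one.
By \eqref{sol}, steps (L) and (S) produce $F_\lambda(h_1,h_2)$ from any
$h_1,h_2$ already constructed. Conversely, the inverse of $\Phi_\lambda$ can be
recovered from $F_\lambda$ by \eqref{recover} below.

2. ``Elementary'' is meant in Liouville's sense, so it includes all algebraic
functions. Our results concern generating functions; they do not exclude
multiple-sum formulas for the numbers $\binomvert{n}{k}$.

\medskip

We attach to each recurrence of Types~I--III a \emph{label}, which depends only
on $(\alpha,\beta;\alpha',\beta')$. Theorem~\ref{theo.closed} shows that a
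nondegenerate $F$ is elementary for four explicit kinds of labels, and is not
even $\varnothing$-expressible for any other. Theorem~\ref{theo.Dfinite} gives
all the D-finite and all the algebraic cases. Our main result,
Theorem~\ref{theo.main}, shows that four relations between labels account for
every way of expressing a non-elementary EGF through others. Some examples are
collected in Table~\ref{table}.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\hline\hline
Numbers & $\mu$ & Label & EGF\\
\hline
Unsigned Lah & $(1,1,-1;0,0,1)$ & $\{1,1,-1\}$ & D-finite, not algebraic\\
Stirling subset & $(0,1,0;0,0,1)$ & $\{1,0,0\}$ & elementary, not D-finite\\
Eulerian & $(0,1,1;1,-1,0)$ & $\{1,0,0\}$ & elementary, not D-finite\\
Ward & $(0,1,0;1,1,-1)$ & $\{2,0,-1\}$ & class of the tree function\\
Ramanujan & $(1,0,0;1,1,-1)$ & $\lab2$ & class of the tree function\\
Eulerian, order $\nu\ge3$ & $(0,1,1;\nu,-1,1-\nu)$ & $\{\nu,0,1-\nu\}$ &
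 one class for each $\nu$\\
\hline\hline
\end{tabular}
\caption{\label{table} Some arrays from \cite{BSV,BSV2} and their place in the
classification.}
\end{table}

When $\Phi'$ is algebraic, $Z$ satisfies an autonomous equation of first order.
The study of such equations through differentials on curves is due to
Rosenlicht \cite{Rosenlicht}, Hrushovski and Itai \cite{HI}, and Noordman,
van der Put and Top \cite{NPT}; see also \cite{KRS}. We adopt their viewpoint
and use one theorem of \cite{NPT}. For first-order equations of general type,
the obstruction to steps (L) is \cite[Proposition~7.1]{NPT}. For generic $\mu$,
however, the equation for $Z$ has order two. The count in Lemma~\ref{lem.RH}
follows the classical method for transformations of the hypergeometric equation
\cite{Goursat}. For positive rational labels that lemma is close to Schmurr's
classification of covers among triangular billiard surfaces \cite{Schmurr}.

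Section~\ref{sec.egf} introduces the labels, and Section~\ref{sec.curves} turns
expressibility into a problem on algebraic curves. Closed forms are classified
in Section~\ref{sec.closed} and fundamental solutions in
Section~\ref{sec.fund}. Appendix~\ref{sec.app} restates two cases in the
original parameters. We write $\N=\{1,2,\dots\}$, $\Z_0=\N\cup\{0\}$ and
$\zeta_N=e^{2\pi i/N}$. A dot denotes $d/dy$, and ``irrational'' means in
$\C\setminus\Q$.

\section{Exponential generating functions} \label{sec.egf}

The recurrence \eqref{rec} is equivalent to $P_0=1$ and
\begin{equation}
P_{n+1}=(nA+C)P_n+BP_n' .
\label{recP}
\end{equation}
Fix $x$ with $B(x)\neq0$ and define $Z(y)$ as in \eqref{sol}. Differentiating
twice gives
\begin{equation}
\ddot Z=R(Z)\,\dot Z^2 .
\label{ode}
\end{equation}
So $W=\dot Z/B(Z)$ satisfies $\dot W=A(Z)W^2$ and $W(0)=1$. For
$f=g(Z)/g(x)$, induction with \eqref{recP} gives
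\begin{equation}
f^{(n)}=P_n(Z)\,W^n f .
\label{derivs}
\end{equation}
At $y=0$ this shows that $f=F$, which is \eqref{sol}. It also shows that
\begin{equation}
\frac{F\,\ddot F}{\dot F^2}=\frac{P_2(Z)}{P_1(Z)^2}
\label{recover}
\end{equation}
when $P_1\ne0$. Hence, for nondegenerate $\mu$, the function $Z$ is algebraic
over $\C(F,\dot F,\ddot F)$.

If instead $P_2=(1+\kappa)P_1^2$, then \eqref{recP} gives
$P_n=C^n\prod_{j=0}^{n-1}(1+j\kappa)$. Thus $F=(1-\kappa Cy)^{-1/\kappa}$, or
$F=e^{Cy}$ if $\kappa=0$. This is elementary and D-finite, and it is algebraic
exactly when $C=0$ or $\kappa\in\Q\setminus\{0\}$.

\subsection{Type I equations}

Define
\begin{gather*}
a_0=-\frac\alpha\beta,\qquad a_1=\frac\alpha\beta-\frac{\alpha'}{\beta'},
\qquad a_\infty=1+\frac{\alpha'}{\beta'},\\
s_0=\frac{\alpha+\gamma}{\beta},\qquad
s_\infty=-\frac{\alpha'+\beta'+\gamma'}{\beta'},\qquad s_1=-s_0-s_\infty .
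\end{gather*}
The \emph{label} of $\mu$ is the unordered triple $\{a_0,a_1,a_\infty\}$; its
sum is $1$. Rescaling $x$ and $y$, we may take $\beta=1$ and $\beta'=-1$. Then
\begin{equation}
\Phi'(z)=z^{a_0-1}(1-z)^{a_1-1},\qquad g(z)=z^{s_0}(1-z)^{s_1}.
\label{typeI}
\end{equation}
A M\"obius map $M$ permuting $0,1,\infty$ permutes the pairs $(a_i,s_i)$, and
changes $F$ into $F\big(M(x),\,yB(x)M'(x)/B(M(x))\big)$. This is the $S_3$
symmetry of \cite{SS,Maier}. It preserves all the properties studied here, so
we may order the pairs as we wish.

We say that $\Phi$ has \emph{exponent} $a(q)$ at a point $q$ if
$d\Phi=\tau^{a(q)-1}u(\tau)\,d\tau$, where $\tau$ is a local coordinate at $q$
and $u$ is holomorphic with $u(0)\ne0$. In \eqref{typeI} the exponents are
$a_0,a_1,a_\infty$ at $0,1,\infty$, and $1$ elsewhere. Pulling back by a map
multiplies each exponent by the ramification index.

\subsection{Type II and Type III equations}

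For Type~II put $a=-\alpha/\beta$ and $s=(\alpha+\gamma)/\beta$. Rescaling, we
may take $\beta=1$ and $\alpha'\in\{0,1\}$. With $\sigma=\alpha'+\gamma'$,
\[
\Phi'(z)=z^{a-1}e^{-\alpha'z},\qquad g(z)=z^se^{\sigma z}.
\]
If $\alpha'=0$, then $\Phi'$ has the form \eqref{typeI}, and the label is the
triple $\{a,1,-a\}$. If $\alpha'\ne0$, the label is the symbol $\lab a$, and
$R=1+(1-a)/z$.

Reversing the rows replaces $\mu$ by
$(\alpha'+\beta',-\beta',\gamma';\alpha+\beta,-\beta,\gamma)$ and $F$ by
$F(1/x,xy)$. This turns Type~III into Type~II. We give a Type~III recurrence
the label and the value of $s$ of its reversal, and need not treat it
separately.

\subsection{Type IV equations}

Here $B=0$, and $F=(1-Ay)^{-C/A}$, read as $e^{Cy}$ where $A$ vanishes. The
same formula holds for the other types at the zeros of $B$.

\section{Reduction to algebraic curves} \label{sec.curves}

In this section $X$ denotes a compact Riemann surface, and $z,t$ denote
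nonconstant meromorphic functions on it.

\begin{definition} \label{def.tame}
A nonzero meromorphic differential $\omega=dz/p$ on $X$ is \emph{admissible}
for $\Phi(z)$ if, for some constant $c$,
\begin{equation}
\frac{dp}{dz}=c+R(z)\,p .
\label{adm}
\end{equation}
The function $\Phi$ and its label are \emph{tame} if $dt$ or $dt/t$ is
admissible for some $X,z,t$. Otherwise they are \emph{wild}.
\end{definition}

Equation \eqref{adm} says that $(p\Phi')'=c\,\Phi'$. So $\omega$ is admissible
exactly when it is a constant multiple of $d\Phi$ (for $c=0$) or of
$d\log(\Phi-\Phi_0)$ with $\Phi_0$ constant (for $c\ne0$). Consequently $\Phi$
is tame if and only if, up to an affine change, it equals $t$, $\log t$,
$e^{ct}$ or $t^c$ with $t$ algebraic in $z$. In particular, a tame function has
an elementary inverse.

\begin{proposition} \label{prop.red}
Let $\mu$ be nondegenerate with a wild label, let $B(x_0)\ne0$, and suppose
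that $F_\mu(x_0,y)$ is $\scrs$-expressible. Then there are $\lambda\in\scrs$
with a wild label, and $X,z,t$, such that one of the following holds:
\begin{itemize}
\item[\rm(a)] some differential is admissible for both $\Phi_\mu(z)$ and
$\Phi_\lambda(t)$;
\item[\rm(b)] $\Phi_\lambda'$ is transcendental, and
\begin{equation}
d\log(dz/dt)=R_\mu(z)\,dz-R_\lambda(t)\,dt .
\label{corr}
\end{equation}
\end{itemize}
\end{proposition}

Equation \eqref{corr} means that, locally on $X$, $\Phi_\mu(z)$ is an affine
function of $\Phi_\lambda(t)$.

The fields in the proof lie in an algebraic closure of the field of meromorphic
functions on a disc, with derivation $D=d/dy$ and constants $\C$. Let $E/K$ be
a finitely generated extension of such fields, of transcendence degree one.
Then $E\overline K$ is the function field of a curve over $\overline K$. The
field $\overline K$ is algebraically closed and has the cardinality of the
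continuum, so there is an isomorphism $\overline K\to\C$ fixing the entries of
$\mu$ and $\lambda$. Identities between differentials of $E/K$ thus become
identities on a compact Riemann surface, with the elements of $K$ acting as
constants. We use this without further comment.

\begin{lemma} \label{lem.comm}
Let $E/K$ be an extension of differential fields of transcendence degree one.
Let $t\in E$ be transcendental over $K$ with $\Phi(t)=h\in K$, and let
$\partial$ be the $K$-derivation of $E$ with $\partial t=1$. Then there is
$p\in E\setminus\{0\}$ such that $dt/p$ is admissible for $\Phi(t)$ and
$p\,\partial$ commutes with $D$. Every $K$-derivation of $E$ commuting with $D$
is a constant multiple of $p\,\partial$.
\end{lemma}

\begin{proof}
Put $v=\dot t/\dot h=1/\Phi'(t)$ and $R=R(t)$. Then
\begin{equation}
\dot t=\dot h\,v,\qquad \dot v=\dot h\,R\,v^2 .
\label{tv}
\end{equation}
The commutator $[\partial,D]$ is a $K$-derivation, so it equals
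$\dot h\,(\partial v)\,\partial$. For $\xi=\partial v-Rv$ we get
\[
\dot\xi=\dot h\big(R'v^2+2Rv\,\partial v-(\partial v)^2\big)
        -\dot h\big(R'v^2+R^2v^2\big)=-\dot h\,\xi^2 .
\]
If $\xi=0$, take $p=v$. Otherwise $1/\xi-h$ is constant, so $\xi\in K$, and we
take $p=v/\xi$. Then \eqref{adm} holds with $c=0$ or $c=1$, respectively. In
both cases $\dot p/p=\dot h\,\partial v$, which means $[D,p\,\partial]=0$.
Finally, any $K$-derivation of $E$ is $fp\,\partial$ with $f\in E$, and
$[D,fp\,\partial]=\dot fp\,\partial$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.red}]
Steps (S) with a tame label can be replaced by steps (L). After shrinking the
disc and enlarging the fields, each step (L) adjoins a fundamental system of a
homogeneous equation, so it is a Picard--Vessiot extension. By \eqref{recover},
a branch of $Z$ is algebraic over the last field. It is transcendental over
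$\C(y)$, because an algebraic $\Phi_\mu$ would be tame. Hence there is a step
$K\subset L$ with $Z$ transcendental over $K$ and algebraic over $L$. Put
$E=L(Z)$, and note that $\Phi_\mu(Z)\in\C[y]\subset K$.

\emph{Case 1: a step (L).} Some coefficient $b$ of the minimal polynomial of
$Z$ over $L$ is transcendental over $K$. It is therefore moved by the identity
component of the differential Galois group. A connected linear algebraic group
over $\C$ is generated by its closed subgroups isomorphic to $\mathbb G_a$ or
$\mathbb G_m$, so one such subgroup $H$ moves $b$. The orbit $Hb$ is infinite.
Hence $b$, and with it $Z$, is transcendental over $L^H$.

Replace $K$ by $L^H$. By Picard--Vessiot theory \cite[Chapter~1]{PS}, an
extension with group $\mathbb G_a$ or $\mathbb G_m$ has the form $L=K(t)$ with
$\dot t\in K$ or $\dot t/t\in K$. Then $\partial_t$ or $t\,\partial_t$ commutes
with $D$ on $E$. By Lemma~\ref{lem.comm} applied to $Z$, either $dt$ or $dt/t$
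is admissible for $\Phi_\mu(Z)$. This contradicts wildness.

So the step is of kind (S), say $\Phi_\lambda(t)=h\in K$. By \eqref{tv},
$L=K(t,v)$ with $v=1/\Phi_\lambda'(t)$, and $t$ is transcendental over $K$.

\emph{Case 2: $L/K$ has transcendence degree one.} Applying
Lemma~\ref{lem.comm} to $t$ and to $Z$ gives (a).

\emph{Case 3: $t$ and $v$ are algebraically independent over $K$.} Then
$\Phi_\lambda'$ is transcendental. Consider the $K$-derivations
\[
\delta_0=v\,\partial_t+R_\lambda(t)\,v^2\partial_v,\qquad
\varepsilon=v\,\partial_v,\qquad \delta_1=\varepsilon+h\,\delta_0 ,
\]
extended to $E$. From \eqref{tv} one checks on $t$ and $v$ that $\delta_0$ and
$\delta_1$ commute with $D$, and that $[\delta_1,\delta_0]=\delta_0$. So
$\delta_iZ$ solves the linearization of \eqref{ode}, whose solutions are
spanned over $\C$ by $\dot Z$ and $y\dot Z$. Thus
\begin{equation}
\delta_iZ=\ell_i\dot Z,\qquad
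\delta_i\dot Z=\dot\ell_i\dot Z+\ell_iR_\mu(Z)\dot Z^2 ,
\label{delta}
\end{equation}
with $\ell_i\in\C[y]$ of degree at most one.

Let $p=\varepsilon Z=(\ell_1-h\ell_0)\dot Z$. By \eqref{delta},
$\varepsilon p=cp+R_\mu(Z)p^2$, where $c=\dot\ell_1-h\dot\ell_0\in K$. If
$p\ne0$, then $\varepsilon=p\,\partial_Z$ on the extension $E/K(t)$, and
$dv/v=dZ/p$ is admissible. This again contradicts wildness. So
$\varepsilon Z=0$, which means that $Z$ is algebraic over $K(t)$.

Now $\delta_0Z=vZ_t\ne0$, where $Z_t=\partial_tZ$. Applying
$[\delta_1,\delta_0]=\delta_0$ to $Z$ gives
$\ell_0=\ell_0\dot\ell_1-\ell_1\dot\ell_0$, and the right side is a constant.
Hence \eqref{delta} yields $\delta_0^2Z=R_\mu(Z)(\delta_0Z)^2$. This reads
$Z_{tt}+R_\lambda(t)Z_t=R_\mu(Z)Z_t^2$, which is \eqref{corr}.
\end{proof}

\section{Closed forms} \label{sec.closed}

\subsection{Elementary generating functions}

\begin{theorem} \label{theo.closed}
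The tame labels are:
\begin{itemize}
\item[\rm(T1)] $\{1,a,-a\}$ with $a\in\C$;
\item[\rm(T2)] $\{0,\frac12,\frac12\}$;
\item[\rm(T3)] $\{m,a,1-m-a\}$ with $m\in\N$ and
$a\in\Q\setminus\{0,-1,\dots,1-m\}$;
\item[\rm(T4)] $\lab1$.
\end{itemize}
For these labels $F$ is elementary. If $\mu$ is nondegenerate and has any other
label, then $F(x_0,y)$ is not $\varnothing$-expressible for any $x_0$ with
$B(x_0)\ne0$. In particular, it is neither elementary, nor Liouvillian, nor
D-finite.
\end{theorem}

The proof rests on a list of the admissible differentials.

\begin{lemma} \label{lem.adm}
The function $\Phi$ is algebraic exactly for the labels {\rm(T3)}. If $\Phi$ is
not algebraic, an admissible differential exists only in the following cases,
and it is a constant multiple of the pullback of the stated $\omega$.
\begin{itemize}
\item[\rm(i)] The label is a rational triple, and $\omega=d\Phi$.
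\item[\rm(ii)] The label is $\{m,a,1-m-a\}$ with $m\in\N$ and $a$ irrational.
Then $\omega$ is rational and has $m+1$ poles, all simple, with residues
$a,\,1-m-a,\,1,\dots,1$.
\item[\rm(iii)] The label is $\lab m$ with $m\in\N$. Then $\omega$ is rational.
It has $m-1$ simple poles with residue $1$, one double pole with residue $1-m$,
and no other pole.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} with $m\ge2$, $\omega$ has a single zero, of order
$m-1$.
\end{lemma}

\begin{proof}
For $c=0$, equation \eqref{adm} has a nonzero algebraic solution exactly when
$\Phi'$ is algebraic, that is, for rational triples. For $c\ne0$ we normalize
$c=1$. The average of the conjugates of an algebraic solution is a rational
solution $p$, and then $\Phi=p\Phi'$ for a suitable additive constant in
$\Phi$. If $\Phi'$ is algebraic, such a $p$ exists if and only if $\Phi$ is
algebraic. If $\Phi'$ is transcendental, there is at most one algebraic
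solution. It remains to decide when a rational $p$ exists.

Let the label be a triple. Then $\omega=dz/p=d\log(p\Phi')$ has only simple
poles, and $d\Phi=\Phi\,\omega$ gives $a(q)=1+\ord_q\omega+\res_q\omega$. So
the residue at a pole is the exponent there, and at any other point the
exponent is in $\N$. If $0,1,\infty$ were all poles, the residues would add up
to at least $1$. Hence the label is $\{m,a,1-m-a\}$ with $m\in\N$, and we may
take $a_0=a$, $a_1=m$. If $a\in\{0,\dots,1-m\}$, then $\Phi$ contains a
logarithm and cannot equal $p\Phi'$. Otherwise
\begin{equation}
\Phi=z^aQ(z),\qquad Q(z)=\sum_{j=0}^{m-1}\binom{m-1}{j}\frac{(-z)^j}{a+j},
\qquad \omega=\frac{(1-z)^{m-1}dz}{z\,Q(z)} .
\label{PhiQ}
\end{equation}
Since $Q(1)=(m-1)!/\big(a(a+1)\cdots(a+m-1)\big)\ne0$, this gives (T3) and
(ii).

For the label $\lab a$, a rational solution of $p'=1+p+(1-a)p/z$ has no pole in
$\C\setminus\{0\}$ and tends to $-1$ at infinity. So it is a polynomial in
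$1/z$, of some degree $m-1$. Comparing coefficients of $z^{-m}$ gives $a=m$.
Then $\omega=d\log\big(e^{-z}\sum_{j<m}z^j/j!\big)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.closed}]
The listed labels are tame. Indeed, up to affine changes, $\Phi$ is $z^a$ or
$\log z$ in (T1), $\arcsin\sqrt z$ in (T2), algebraic in (T3), and $e^{-z}$ in
(T4). By \eqref{sol}, $F$ is then elementary.

Conversely, let $\Phi$ be tame and not algebraic. The differential $dt$ has no
residues. The differential $dt/t$ has poles, all simple, with residues in
rational ratios. Under pullback, simple poles stay simple, multiple poles stay
multiple, and residues are multiplied by positive integers. In cases (ii) and
(iii) of Lemma~\ref{lem.adm} this forces $m=1$.

In case (i), $d\Phi$ must be a multiple of $dt/t$. So the exponents are
nonnegative and one of them vanishes, say $d\Phi=z^{a-1}dz/(1-z)$ with
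$0\le a\le1$. Let $N$ be the denominator of $a$. The residues of the $N$
branches at $z=1$ are proportional to the $N$-th roots of unity. Hence
$N\le2$, and the label is $\{1,0,0\}$ or (T2).

The assertion on wild labels is Proposition~\ref{prop.red} with
$\scrs=\varnothing$.
\end{proof}

\subsection{D-finite and algebraic generating functions}

Recall that $F$ is D-finite if its partial derivatives span a
finite-dimensional space over $\C(x,y)$.

\begin{theorem} \label{theo.Dfinite}
Let $\mu$ be nondegenerate. Then $F$ is D-finite if and only if $\mu$ is of
Type~I, II or~III and one of the following holds:
\begin{itemize}
\item[\rm(D1)] the label is of the form {\rm(T3)};
\item[\rm(D2)] $\mu$ is of Type~I, with $a_i=1$ and $s_i\in\Z_0$ for some $i$;
\item[\rm(D3)] $\mu$ is of Type~I, with $a_i=a_j=\frac12$ and
$2s_i,2s_j\in\Z_0$ for some $i\ne j$;
\item[\rm(D4)] the label is $\lab1$ and $s\in\Z_0$.
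\end{itemize}
It is algebraic if and only if $\mu$ is of Type~I, {\rm(D1)} holds, and
$s_0,s_1\in\Q$. For Types~I--III the same criteria apply to $F(x_0,y)$ whenever
$B(x_0)\ne0$.
\end{theorem}

\begin{proof}
For Type~IV, nondegeneracy means that $A$ and $C$ are linearly independent.
Then $F^{-1}\partial_x^nF$ is a polynomial of degree $n$ in $\log(1-Ay)$ over
$\C(x,y)$, so $F$ is not D-finite.

For the other types it is enough to prove sufficiency for $F$ and necessity for
$f=F(x_0,y)$. By Theorem~\ref{theo.closed} only tame labels need be considered.
We use two observations. First, a function with algebraic logarithmic
derivatives is D-finite. This settles (T3), where $Z$ is algebraic in $x$
and $y$.

Second, suppose that $f=\psi(u)$, where $u$ is transcendental over $\C(y)$ and
$\dot u=H(u)$ with $H\in\C(y)[u]$. Suppose that $\psi'/\psi\in\C(u)$ has a
simple pole at $u_0$ with residue $\rho\notin\Z_0$, and that $H(u_0)\ne0$. By
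induction, $f^{(n)}/f\in\C(y,u)$ has leading term
\[
\rho(\rho-1)\cdots(\rho-n+1)\,H(u_0)^n\,(u-u_0)^{-n}
\]
at $u_0$. The $f^{(n)}$ are then linearly independent over $\C(y)$, and $f$ is
not D-finite.

\emph{Label {\rm(T1)}, Type~I.} Take $a_0=a$ and $a_1=1$. We may assume that
$a$ is zero or irrational, since otherwise (T3) applies. Then
$Z=x(1+a(1-x)y)^{1/a}$, or $Z=xe^{(1-x)y}$ if $a=0$. The second observation,
with $u=Z$ and $u_0=1$, forces $s_1\in\Z_0$. In that case, expanding
$(1-Z)^{s_1}$ writes $F$ as a finite sum of functions with rational logarithmic
derivatives.

\emph{Label {\rm(T1)}, Type~II.} Again let $a$ be zero or irrational, so that
$Z$ is transcendental over $\C(y)$. Here $W=1/(1+ay)$. Nondegeneracy gives
$\sigma\ne0$, hence $\deg P_n=n$. By \eqref{derivs}, $f$ is not D-finite.

\emph{Label {\rm(T2)}.} Take $a_0=a_1=\frac12$. Then $Z=\sin^2\theta$ with
$\theta=\arcsin\sqrt x+\frac y2\sqrt{x(1-x)}$, and
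$g(Z)=\sin^{2s_0}\theta\,\cos^{2s_1}\theta$. Taking $u=e^{i\theta}$ and
$u_0=1,i$ forces $2s_0,2s_1\in\Z_0$. In that case $g(Z)$ is a Laurent
polynomial in $u$, and the first observation applies to each term.

\emph{Label {\rm(T4)}.} Here $Z=x-\log(1-xy)$ and $F=(Z/x)^s(1-xy)^{-\sigma}$.
Taking $u=Z$ and $u_0=0$ forces $s\in\Z_0$. In that case $F$ is a product of
D-finite functions.

Finally, by \eqref{sol} and \eqref{recover}, each of $F$ and $f$ is algebraic
exactly when both $\Phi$ and $g$ are. For Type~I this is the stated condition.
For Type~II it requires $\alpha'=\sigma=0$, which is degenerate.
\end{proof}

\noindent\textbf{Remarks:}
1. Maier's cases (A), (B) and (C) \cite{Maier} are, respectively, (T1), the
label $\{2,-\frac12,-\frac12\}$ in (T3), and (T2). The closed forms for (T1)
and (T4) appear in \cite[Appendix~A]{BSV}. The point of the two theorems is
that the lists are complete.

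2. If $\beta+\beta'\ne0$, we may take $x_0=1$. Theorem~\ref{theo.Dfinite} then
decides whether the row sums satisfy a linear recurrence with polynomial
coefficients.

\section{Fundamental solutions} \label{sec.fund}

Let $\sim$ be the equivalence relation on wild labels generated by
\begin{align}
\{a,a,1-2a\}&\sim\{\tfrac12,a,\tfrac12-a\}, \tag{R1}\\
\{2,a,-1-a\}&\sim\{2,1/a,-1-1/a\}\qquad\text{($a$ irrational)}, \tag{R2}\\
\{0,\tfrac13,\tfrac23\}&\sim\{2,\zeta_3,\zeta_3^2\}, \tag{R3}\\
\{2,0,-1\}&\sim\lab2 . \tag{R4}
\end{align}

\begin{theorem} \label{theo.main}
Let $\mu$ be nondegenerate with a wild label, and let $B(x_0)\ne0$. Then
$F_\mu(x_0,y)$ is $\scrs$-expressible if and only if the label of $\mu$ is
equivalent to the label of some $\lambda\in\scrs$.
\end{theorem}

We first prove sufficiency. For necessity, we show that each alternative in
Proposition~\ref{prop.red} makes the labels of $\mu$ and $\lambda$ equivalent.

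\subsection{The four relations}

For each relation there is an algebraic change of variable that makes either
function $\Phi$ an elementary function of the other.

(R1) If $t=4z(1-z)$, then $t^{a-1}(1-t)^{-1/2}dt$ is a constant multiple of
$z^{a-1}(1-z)^{a-1}dz$. This is the classical quadratic transformation.

(R2) By \eqref{PhiQ}, $\Phi$ is a multiple of $w^a(1-w)$ with $w=az/(a+1)$. The
$(1/a)$-th power of $w^a(1-w)$ is $\tilde w^{1/a}(1-\tilde w)$, where
$\tilde w=1-w$.

(R3) With $(a_0,a_1)=(\frac13,0)$ and $z=u^3$, we have $d\Phi=3\,du/(1-u^3)$.
Let $w$ be the M\"obius function of $u$ sending $\zeta_3,1,\zeta_3^2$ to
$0,1,\infty$. Comparing residues gives
$d\Phi=-d\log\big(w^{\zeta_3}(1-w)\big)$.

(R4) The two functions are $\log z-z$ and $(1+t)e^{-t}$, and we take $z=1+t$.

If the labels of $\mu$ and $\lambda$ are equivalent, we thus get a nonconstant
algebraic function $t$ such that $\Phi_\lambda(t(Z))$ is elementary in $y$.
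Steps (L) and one step (S) produce $t(Z)$. Further steps (L) produce $Z$ and
$F_\mu(x_0,y)$.

\subsection{Triples with a common quotient}

Call a triple \emph{elliptic} if its entries are positive and lie all in
$\frac14\Z$ or all in $\frac16\Z$. The elliptic triples are
\begin{equation}
\{\tfrac12,\tfrac14,\tfrac14\}\qquad\text{and}\qquad
\{\tfrac13,\tfrac13,\tfrac13\}\sim\{\tfrac12,\tfrac13,\tfrac16\}
\sim\{\tfrac16,\tfrac16,\tfrac23\}.
\label{elliptic}
\end{equation}

\begin{lemma} \label{lem.RH}
Let the labels of $\mu$ and $\lambda$ be wild, non-elliptic triples. If
\eqref{corr} holds and $\C(z)\cap\C(t)\ne\C$, then they are equivalent.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $\C(z)\cap\C(t)=\C(w)$. Locally, after an affine change,
$\Phi_\mu(z)=\Phi_\lambda(t)=\Psi(w)$. The function $\Psi''/\Psi'$ lies in both
$\C(z)$ and $\C(t)$, so it is rational in $w$. The differential
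$d\log\Psi'=-R_\mu\,dz-d\log(dw/dz)$ has only simple poles. Hence $\Psi$ has an
exponent $b(q)$ at every point of the $w$-sphere, and $\sum_q(1-b(q))=2$ by the
residue theorem.

Let $\Sigma=\{q:b(q)\ne1\}$ and $M=\#\Sigma$. If $M\le2$, a M\"obius change of
$w$ makes $\Psi'$ a constant times a power of $w$, and $\Phi_\mu$ would be
tame. So $M\ge3$. Let $d$ be the degree of the map $z\mapsto w$. If $d=1$, then
$\Psi$ has the label of $\mu$. Assume $d\ge2$.

Call a point of the $z$-sphere \emph{ordinary} if it is not $0$, $1$ or
$\infty$. An ordinary point above $q\in\Sigma$ has exponent $1$, so its
ramification index is $n_q=1/b(q)\ge2$. Let $I$ be the number of points above
$\Sigma$. The Riemann--Hurwitz formula and the last remark give
\[
(M-2)d+2\le I\le (Md+3)/2 .
\]
Thus $M=3$, and at least $d-1$ ordinary points lie above $\Sigma$. Let
$J\subset\Sigma$ be their image. Then
\begin{equation}
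d-1\le d\sum_{q\in J}\frac1{n_q},\qquad\text{and}\qquad n_q\le d
\quad(q\in J).
\label{count}
\end{equation}

The triple of $\Psi$ is neither tame nor elliptic, since either property would
pass to $\mu$. This excludes $\#J=3$, because three unit fractions with sum $1$
form an elliptic triple. For $\#J=2$ it excludes the pairs of indices $(2,2)$,
$(2,3)$, $(2,4)$ and $(3,3)$. Any other pair has $\sum1/n_q\le7/10$ and some
$n_q\ge4$, and \eqref{count} would give $4\le d\le10/3$.

So $\#J=1$, and \eqref{count} gives $d=n_q=2$. As $I\ge4$, the other two fibres
over $\Sigma$ consist exactly of $0,1,\infty$. One of them is unramified and
the other is a single point. The triples of $\Psi$ and $\mu$ are therefore
$\{\frac12,a,\frac12-a\}$ and $\{a,a,1-2a\}$. In all cases the label of $\mu$
is equivalent to that of $\Psi$, and the same argument applies to $\lambda$.
\end{proof}

\subsection{Alternative (b)}

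The left side of \eqref{corr} has only simple poles, while $R\,dz$ has a
multiple pole exactly for the labels $\lab a$. So both labels are of that kind,
or both are triples. In the first case $d(z-t)$ has at most simple poles, so
$z-t$ is constant. Then $R_\mu(z)=R_\lambda(t)$, and the labels coincide.

In the second case the triple of $\lambda$ has an irrational entry. Its sum is
rational, so it has two irrational entries $\theta_1,\theta_2$ with
$\theta_1/\theta_2\notin\Q_{>0}$. On the $t$-sphere define the $\Q$-divisors
\[
\Delta_i^\lambda=\sum_{q\,:\,a(q)/\theta_i\in\Q_{>0}}\frac{a(q)}{\theta_i}\,[q]
\qquad(i=1,2),
\]
where $a(q)$ is the exponent of $\Phi_\lambda$. They are nonzero and effective,
with disjoint supports. Define $\Delta_i^\mu$ on the $z$-sphere in the same
way, using the exponents of $\Phi_\mu$. By \eqref{corr}, $\Phi_\mu(z)$ and
$\Phi_\lambda(t)$ have the same exponents on $X$, so
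$z^*\Delta_i^\mu=t^*\Delta_i^\lambda$.

Choose $n_1,n_2\in\N$ such that $n_1\Delta_1-n_2\Delta_2$ is integral and of
degree zero on both spheres. It is then the divisor of a nonconstant rational
function on each sphere. These two functions have the same divisor on $X$, so
they are proportional, and $\C(z)\cap\C(t)\ne\C$. Both triples have irrational
entries, so Lemma~\ref{lem.RH} applies.

\subsection{Alternative (a)}

Now $\mu$ and $\lambda$ play symmetric roles. Each falls under a case of
Lemma~\ref{lem.adm}, with $m\ge2$ in (ii) and (iii). In case (i), let $X_\mu$
be the Riemann surface of $\Phi_\mu'$. It is a cyclic cover of the $z$-sphere
whose degree $N$ is the common denominator of the triple, and a generator of
its deck group multiplies $\omega_\mu$ by $\zeta_N$. In cases (ii) and (iii),
let $X_\mu$ be the $z$-sphere. After scaling, $\omega_\mu$ and $\omega_\lambda$
pull back to the same differential $\omega$ on $X$.

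\emph{Elliptic triples.} The differential $\omega$ is holomorphic if and only
if the label of $\mu$ is a positive rational triple, and likewise for
$\lambda$. Suppose that this holds. Every cycle on $X_\mu$ is homologous to a
combination of lifts of $[0,1]$. The $\Q$-span of the periods is nonzero and
stable under $\zeta_N$, so it is a one-dimensional vector space over
$\Q(\zeta_N)$. This span does not change under pullback, and it determines the
field $\Q(\zeta_N)$. That field is quadratic exactly for the elliptic triples,
and it separates the two classes in \eqref{elliptic}. So if one label is
elliptic, the two are equivalent. We may now assume that neither is. Then
$\omega$ has a pole or its periods have rank greater than two, so it is not the
pullback of a holomorphic differential on an elliptic curve.

\emph{The least quotient.} We use the following result
\cite[Theorem~3.1 and Proposition~3.3]{NPT}.
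\begin{quote}
Suppose that $\omega$ is not a constant multiple of $df$ or $df/f$ with
$f\in\C(X)$, nor the pullback of a holomorphic differential on an elliptic
curve. Then, among the fields $\C\subsetneq K\subset\C(X)$ stable under
$f\mapsto df/\omega$, there is one contained in all the others.
\end{quote}
Since the labels are wild, the hypotheses hold. Let $\C(Y)$ be the least field,
and let $\eta$ be the differential on $Y$ that pulls back to $\omega$. Then
$\C(Y)$ is also the least stable subfield of $\C(X_\mu)$ and of
$\C(X_\lambda)$. Deck transformations permute the stable subfields. Hence, in
case (i), the generator induces an automorphism of $Y$ that multiplies $\eta$
by $\zeta_N$.

If $Y$ has genus one, then $\eta$ has a pole. If $Y$ has genus zero, then
$\eta$ has at least three zeros and poles altogether, since otherwise
$\eta=c\,w^n\,dw$ in some coordinate $w$. Whatever the genus, it follows that
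the group $\Gamma$ of automorphisms of $Y$ preserving $\C\eta$ is finite.

\emph{Both labels in case {\rm(i)}.} The field $\C(Y)^\Gamma\ne\C$ is fixed by
both deck groups, so it lies in $\C(z)\cap\C(t)$. Equation \eqref{corr} holds
because $d\Phi_\mu$ and $d\Phi_\lambda$ are proportional. Lemma~\ref{lem.RH}
applies.

\emph{The label of $\lambda$ in case {\rm(ii)} or {\rm(iii)}.} We claim that
$X_\lambda\to Y$ has degree one. In (iii), the double pole is the only multiple
pole, so it is alone in its fibre. Its ramification index $e$ satisfies
$-1=e(1+\ord\eta)$, hence $e=1$. In (ii), the curve $Y$ is a sphere, so $\eta$
has a zero, and the single zero of $\omega_\lambda$ is totally ramified. The
numbers $a$, $1-m-a$ and $1$ have irrational ratios, so the poles with residues
$a$ and $1-m-a$ are totally ramified too. A map between spheres with three
totally ramified points has degree one. This proves the claim, and we identify
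$Y$ with $X_\lambda$.

Suppose that $\mu$ is also in case (ii) or (iii). Then a M\"obius map carries
$\omega_\mu$ to a multiple of $\omega_\lambda$. The two labels therefore belong
to the same case and have the same $m$, which settles (iii). In (ii) the two
multisets of residues are proportional. For $m\ge3$ the only repeated residue
is $1$, so the labels are equal. For $m=2$, one multiset is $\{1,a,-1-a\}$ and
the other is obtained by dividing it by one of its elements. The labels are
then equal or related by (R2).

Suppose finally that $\mu$ is in case (i). Some automorphism of $X_\lambda$
multiplies $\omega_\lambda$ by $\zeta_N$. In (iii) it fixes the double pole,
whose residue is nonzero, so $N=1$. In (ii) the multiset of residues is
invariant under $\zeta_N$. Hence $N=1$, or else $m=2$, $N=3$ and the residues
are $1,\zeta_3,\zeta_3^2$.

If $N=3$, then $\omega_\mu$ has poles, all simple. The label of $\mu$ is
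therefore $\{0,\frac13,\frac23\}$, and we obtain (R3). If $N=1$, then $X_\mu$
is a sphere on which $\omega_\mu$ has at most three zeros and poles. But
$\omega_\lambda$ has $m+2$ of them in (ii) and $m+1$ in (iii), and their
preimages are zeros or poles of $\omega_\mu$. So $\lambda$ has label $\lab2$,
and $X_\mu\to X_\lambda$ has three totally ramified points. It has degree one,
the label of $\mu$ is $\{2,0,-1\}$, and we obtain (R4). This completes the
proof of Theorem~\ref{theo.main}. \qed

\subsection{The fundamental sets}

We can now answer the second part of Question~\ref{question} for EGF's.

\begin{corollary} \label{coro.fund}
A set $\scrs$ is fundamental if and only if its labels meet every class of
$\sim$. Each class has at most three labels, so no countable set is
fundamental. Moreover, no finite set suffices for the Eulerian numbers of all
orders.
\end{corollary}

\begin{proof}
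Every wild label comes from some $\mu$ of Type~I or~II with $C=1$. For such a
$\mu$ we have $\alpha'\ne0$ and $P_2=1+A$, so it is nondegenerate. The first
statement now follows from Section~\ref{sec.egf} and
Theorems~\ref{theo.closed} and~\ref{theo.main}.

The only wild triple with both a repeated entry and an entry $\frac12$ is
$\{\frac12,\frac14,\frac14\}$, which is related only to itself. The labels in
(R2)--(R4) have neither feature. Hence the classes with more than one label are
the pairs (R3) and (R4), and classes of the forms
\begin{align*}
&\{\tfrac12,a,b\},\ \{a,a,2b\},\ \{b,b,2a\} &&(a+b=\tfrac12),\\
&\{2,a,b\},\ \{2,1/a,b/a\},\ \{2,1/b,a/b\} &&(a+b=-1).
\end{align*}
Finally, the Eulerian numbers of order $\nu\ge2$ have $C=1$ and label
$\{\nu,0,1-\nu\}$. These labels are wild and pairwise inequivalent.
\end{proof}

\appendix
\section{Two particular cases} \label{sec.app}

\subsection{Algebraic inversion}

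Up to scaling and the $S_3$ symmetry, the Type~I recurrences with label (T3)
are $(-a,1,\gamma;\,a+m,-1,\gamma')$. Putting $Z=xU$ in \eqref{sol} and
\eqref{PhiQ} gives
\[
F=U^{s_0}\Big(\frac{1-xU}{1-x}\Big)^{s_1},\qquad
\sum_{j=0}^{m-1}\binom{m-1}{j}(-x)^j\,\frac{U^{a+j}-1}{a+j}=y\,(1-x)^m .
\]
By Theorem~\ref{theo.Dfinite}, these are the only Type~I families whose EGF is
D-finite for all $\gamma$ and $\gamma'$.

\subsection{The tree function}

The tree function inverts $te^{-t}=\exp(\log t-t)$. Allowing it therefore
amounts to allowing steps (S) with label $\{2,0,-1\}$. By
Theorem~\ref{theo.main}, a non-elementary EGF can be written using the tree
function and steps (L) exactly in the following cases:
\begin{itemize}
\item Type~I, with $(\alpha/\beta,\alpha'/\beta')$ equal to $(0,-2)$, $(0,1)$,
$(1,1)$, $(1,-1)$, $(-2,-1)$ or $(-2,-2)$;
\item Type~II, with $\alpha=-2\beta$;
\item Type~III, with $\alpha'=\beta'$.
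\end{itemize}
The first three pairs and the Type~III case are those solved with the tree
function in \cite[Appendix~A]{BSV}. The functions $T_\nu$ introduced there
correspond to the labels $\{\nu,0,1-\nu\}$. For $\nu\ge2$, none of them can be
expressed through the others.

\begin{thebibliography}{99}
\small

\bibitem{BSV} J.F. Barbero G., J. Salas and E.J.S. Villase\~nor,
Bivariate generating functions for a class of linear recurrences: General
structure, J. Combin. Theory Ser. A {\bf 125} (2014) 146--165,
arXiv:1307.2010.

\bibitem{BSV2} J.F. Barbero G., J. Salas and E.J.S. Villase\~nor,
Generalized Stirling permutations and forests: Higher-order Eulerian and Ward
numbers, Electron. J. Combin. {\bf 22}(3) (2015) P3.37.

\bibitem{FDP} P. Flajolet, P. Dumas and V. Puyhaubert,
Some exactly solvable models of urn process theory,
Discrete Math. Theor. Comput. Sci. Proc. {\bf AG} (2006) 59--118.

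\bibitem{FGP} P. Flajolet, J. Gabarr\'o and H. Pekari,
Analytic urns, Ann. Probab. {\bf 33} (2005) 1200--1233.

\bibitem{Goursat} \'E. Goursat, Sur l'\'equation diff\'erentielle lin\'eaire
qui admet pour int\'egrale la s\'erie hyperg\'eom\'etrique,
Ann. Sci. \'Ecole Norm. Sup. (2) {\bf 10} (1881), Suppl., 3--142.

\bibitem{GKP} R.L. Graham, D.E. Knuth and O. Patashnik,
{\em Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{HI} E. Hrushovski and M. Itai, On model complete differential fields,
Trans. Amer. Math. Soc. {\bf 355} (2003) 4267--4296.

\bibitem{KRS} P. Kumbhakar, U. Roy and V.R. Srinivasan,
A classification of first order differential equations, arXiv:2302.07083.

\bibitem{Maier} R.S. Maier, Triangular recurrences, generalized Eulerian
numbers, and related number triangles, Adv. in Appl. Math. {\bf 146} (2023)
102485, arXiv:2207.10224.

\bibitem{Morcrette} B. Morcrette, Algebraic analytic urns, slides,
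S\'eminaire Combinatoire du LIX, 19 November 2012.

\bibitem{Neuwirth} E. Neuwirth, Recursively defined combinatorial functions:
Extending Galton's board, Discrete Math. {\bf 239} (2001) 33--51.

\bibitem{NPT} M.P. Noordman, M. van der Put and J. Top,
Autonomous first order differential equations, Trans. Amer. Math. Soc.
{\bf 375} (2022) 1653--1670. Numbering as in arXiv:1904.08152.

\bibitem{PS} M. van der Put and M.F. Singer,
{\em Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Rosenlicht} M. Rosenlicht, The nonminimality of the differential
closure, Pacific J. Math. {\bf 52} (1974) 529--537.

\bibitem{SS} J. Salas and A.D. Sokal, The Graham--Knuth--Patashnik recurrence:
Symmetries and continued fractions, Electron. J. Combin. {\bf 28}(2) (2021)
P2.18, arXiv:2008.03070.

\bibitem{Schmurr} J. Schmurr, Translation covers among triangular billiard
surfaces, arXiv:0810.3353.

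\bibitem{Spivey} M.Z. Spivey, On solutions to a general combinatorial
recurrence, J. Integer Seq. {\bf 14} (2011) 11.9.7.

\bibitem{Theoret} P. Th\'eor\^et, Fonctions g\'en\'eratrices pour une classe
d'\'equations aux diff\'erences partielles, Ann. Sci. Math. Qu\'ebec {\bf 19}
(1995) 91--105.

\bibitem{Wilf} H.S. Wilf, The method of characteristics, and ``problem 89'' of
Graham, Knuth and Patashnik, arXiv:math/0406620.

\end{thebibliography}

\end{document}
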